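\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{On the Range of Validity of the $q$-Series Identities for Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews and Jel\'\i nek proved that three $q$-series counting interval orders
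have the same formal expansion at $p=q=1$, and likewise three series
related to self-dual interval orders. We show that for every $q$ on the unit
circle and every $p\ne0$, any two series of the same triple that converge have
the same sum. This statement fails for every nonzero $q$ off the circle. When
$q$ is a root of unity, the full Taylor expansions agree as well, which settles
a conjecture of Andrews and Jel\'\i nek. At the other points of the circle,
the proof rests on a theorem about products $(z;q)_n$ that tend to zero. We
also give a combinatorial proof of the original identities.
\end{abstract}

\section{Introduction and Motivation}

We write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$, the empty product being~$1$.
For real $x$, we put $e(x)=e^{2\pi ix}$ and let $\|x\|$ be the distance from
$x$ to the nearest integer. The notation $X\ll Y$ means $X=O(Y)$.

This paper is about the six series
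\begin{align*}
F_1&=\sum_{n\ge0}(1/p;1/q)_n, & G_1&=\sum_{n\ge0}(-1)^n(1/p;1/q)_n,\\
F_2&=\sum_{n\ge0}pq^n(p;q)_n(q;q)_n, & G_2&=\sum_{n\ge0}pq^n(p;q)_n(-q;q)_n,\\
F_3&=\sum_{n\ge0}(p/q)^{n+1}(1/q;1/q)_n, & G_3&=\sum_{n\ge0}(q/p)^n(p;q^2)_n.
\end{align*}
The main theorem of Andrews and Jel\'\i nek~\cite{AJ} states that
\begin{equation}\label{eq-aj}
F_1=F_2=F_3\qquad\text{and}\qquad G_1=G_2=G_3
\end{equation}
as formal power series in $p-1$ and $q-1$. Our goal is to find how far these
identities extend to other complex values of $p$ and~$q$.

\subsection{Interval Orders}
Consider upper-triangular matrices of nonnegative integers. Those with no zero
row are called \emph{row-Fishburn matrices}, and those with neither a zero row
nor a zero column are \emph{Fishburn matrices}. The latter encode unlabelled
interval orders, and the former arise in the enumeration of self-dual ones.
Let $y$ mark the sum of the last column and $x$ the sum of the other entries.
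Then Fishburn matrices are counted by $F_1$ with $p=1/(1-y)$ and $q=1/(1-x)$,
and row-Fishburn matrices by $G_1$ with $p=1-y$ and $q=1-x$.

The formal identity $F_1=F_3$ predates~\cite{AJ}, where it is traced to
Zagier, Kitaev and Remmel, Yan, and Levande. The case $p=q$ of $G_1=G_3$ was
conjectured by Bala, and was also proved by Bringmann, Li and
Rhoades~\cite{BLR}. Jin and Schlosser~\cite{JS} later found a ${}_4\phi_3$
transformation of the same kind with more parameters, again as an expansion
at $q=1$. Andrews and Jel\'\i nek asked for a combinatorial proof of the
identities in~\eqref{eq-aj} other than $F_1=F_3$~\cite[Problem~4.2]{AJ}.

\subsection{Other Points of the Unit Circle}
It is remarked in~\cite{AJ} that the proofs of $F_1=F_2$ and $G_1=G_2=G_3$
adapt to points where the sums terminate, and to formal expansions at such
points. The identities involving $F_3$ were left open.

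\begin{conjecture}[{\cite[Conjecture~4.1]{AJ}}]\label{conj}
The series $F_1$ and $F_3$ have the same expansion in $p-p_0$ and $q-q_0$ when
$p_0$ and $q_0$ are $k$-th roots of unity. The series $F_2$ and $F_3$ have the
same expansion in $q-q_0$ at every root of unity~$q_0$.
\end{conjecture}

The first part presupposes that $F_1$ converges formally, which happens exactly
when $p_0$ is a power of~$q_0$. At $(p_0,q_0)=(-1,1)$, for instance, the terms
of $F_1$ are~$2^n$.

Equalities between \emph{values} of terminating sums at roots of unity are now
called quantum $q$-series identities. The cases $p=-q$ and $p=q$ of $F_2=F_3$
correspond to identities of Cohen~\cite{Cohen} and of Bryson, Ono, Pitman and
Rhoades~\cite{BOPR}. Lovejoy~\cite{Lovejoy} derived these and many others from
one classical transformation; see also~\cite{DL}. We claim no novelty for the
values of terminating sums.

Our series can also converge on the unit circle without terminating, even when
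$q$ is not a root of unity (Example~\ref{ex}). For such $q$, the convergence
of series like $\sum_n(a;q)_nz^n$ was studied in~\cite{DLPS,Petruska}, and the
size of $(q;q)_n$ in~\cite{Lubinsky}. Avila, Jitomirskaya and Marx~\cite{AJM}
proved that $\max_{|z|=1}|(z;q)_n|$ is bounded along a subsequence. We know of
no earlier result on~\eqref{eq-aj} at these points.

\section{The Results}

From now on, $p$ and $q$ are nonzero. Convergence of a numerical series means
convergence of its partial sums, and need not be absolute. Our main result is
the following.

\begin{theorem}\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $|q|=1$. For every $p$, any two of the series $F_1,F_2,F_3$ that
converge have the same sum, and so do any two of $G_1,G_2,G_3$ that converge.
\item[(b)] Let $|q|\ne1$. The identities $F_1=F_2$ and $G_1=G_2$ still hold
whenever both sides converge. However, $F_1=F_2\ne F_3$ if $|q|>1$ and $p=1$,
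and $G_1=G_2\ne G_3$ if $|q|<1$ and $p=1/q$. In both cases all three series
converge.
\end{enumerate}
\end{theorem}

Thus the unit circle is exactly the set of $q$ for which all of~\eqref{eq-aj}
holds wherever it has a meaning. At roots of unity we can also compare
expansions. A series converges \emph{coefficientwise} at $(p_0,q_0)$ if each
Taylor coefficient of its partial sums at that point has a limit. Formal
convergence is the special case in which each coefficient is eventually
constant.

\begin{theorem}\label{thm-roots}
Let $\zeta$ be a root of unity and let $p_0\ne0$. Each of the six series that
converges at $(p_0,\zeta)$ converges coefficientwise there. Any two of
$F_1,F_2,F_3$ that converge at $(p_0,\zeta)$ have the same expansion in $p-p_0$
and $q-\zeta$, and the same is true of $G_1,G_2,G_3$.
\end{theorem}

For $\zeta$ of order $d$, we shall see that $F_2$ and $F_3$ converge for all
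$p_0$, and that $F_1$ converges on the open set $|1-p_0^{-d}|<1$. This set
contains all the powers of~$\zeta$.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} is true.
\end{corollary}

Theorem~\ref{thm-roots} follows quickly from finite forms of~\eqref{eq-aj}. Most
of our work goes into Theorem~\ref{thm-main}(a) when $q$ is not a root of
unity.

\subsection{Finite Identities}
We write $S^{[N]}$ for the sum of the terms $0\le n<N$ of a series~$S$. Define
\[
U(a,b;q)=\sum_{n\ge0}q^n(a;q)_n(b;q)_n,\qquad
V(a,b;q)=\frac1a\sum_{n\ge0}(b/q)^n(1/a;1/q)_n.
\]
The formal identity $U=V$ is Proposition~2.3 of~\cite{AJ}, obtained there from
the Rogers--Fine identity. We need its exact remainder. The method is that of
Wilf--Zeilberger pairs~\cite{WZ}, and is close to Fine's iteration of
functional equations~\cite{Fine}.

\begin{lemma}\label{lem-finite}
For every $N\ge0$,
\[
U^{[N]}-V^{[N]}=b^{N-1}(1/a;1/q)_N\sum_{j<N}(aq^{N-1})^j(1/b;1/q)_j.
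\]
\end{lemma}
\begin{proof}
Put $H(i,j)=a^jb^iq^{ij}(1/a;1/q)_i(1/b;1/q)_j$. Give the lattice step from
$(i,j)$ to $(i+1,j)$ the weight $h(i,j)=H(i,j)/(aq^i)$, and the step from
$(i,j)$ to $(i,j+1)$ the weight $v(i,j)=H(i,j)/(bq^j)$. We have
$v(i+1,j)=(1-a^{-1}q^{-i})H(i,j)$, and symmetrically for $h(i,j+1)$. Hence
\[
h(i,j)+v(i+1,j)=H(i,j)=v(i,j)+h(i,j+1),
\]
so the sum of the weights along a path depends only on its endpoints. The
staircase from $(0,0)$ to $(N,N)$ has weight $\sum_{n<N}H(n,n)=U^{[N]}$. The
path through $(N,0)$ has weight $V^{[N]}+\sum_{j<N}v(N,j)$.
\end{proof}

\begin{proposition}\label{pro-finite}
The following identities of Laurent polynomials hold:
\begin{align}
F_2^{[N]}-F_1^{[N]}&=(1/p;1/q)_N\sum_{j<N}(pq^{N-1})^{j+1}(1/q;1/q)_j,
\label{eq-A}\\
F_2^{[N]}-F_3^{[N]}&=p^N(1/q;1/q)_N\sum_{j<N}q^{Nj}(1/p;1/q)_j,\label{eq-B}\\
G_2^{[N]}-G_1^{[N]}&=(-1)^{N-1}(1/p;1/q)_N\sum_{j<N}(pq^{N-1})^{j+1}
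(-1/q;1/q)_j,\label{eq-C}\\
G_1^{[2N]}-G_3^{[N]}&=p^{-N}q^{1-N}(p;q^2)_N\sum_{j<N}(p^{-1}q^{2-2N})^j
(pq;q^2)_j.\label{eq-D}
\end{align}
\end{proposition}
\begin{proof}
For the first three, take $(a,b)=(p,q)$, $(q,p)$ and $(p,-q)$ in
Lemma~\ref{lem-finite}, and multiply by~$p$. For the last, replace $(a,b;q)$ by
$(1/p,1/(pq);q^{-2})$ and divide by~$p$. The $n$-th term of $U/p$ is then
$p^{-1}q^{-2n}(1/p;1/q)_{2n}$, which is the sum of the terms $2n$ and $2n+1$
of~$G_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-roots}}
Let $\zeta$ have order~$d$, and let $t_n$ be the $n$-th term of one of the six
series. The ratio $t_{m+1}/t_m$ is a fixed Laurent polynomial in $p$, $q$
and~$q^m$. At $q=\zeta$, the product $\rho(p)$ of any $d$ consecutive ratios is
as follows.
\[
\begin{array}{c|c|c|c|c|c}
 & F_1 & F_2,F_3 & G_1 & G_2 & G_3\\ \hline
d\text{ odd} & 1-p^{-d} & 0 & p^{-d}-1 & 2(1-p^d) & p^{-d}-1\\
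d\text{ even} & 1-p^{-d} & 0 & 1-p^{-d} & 0 & (1-p^{-d/2})^2
\end{array}
\]
Since $t_0\ne0$, the series $S$ converges at $(p,\zeta)$ exactly when $p$
lies in $\Omega(S)=\{p\ne0:|\rho(p)|<1\}$.

Fix $p_0\in\Omega(S)$ and a small $\varepsilon>0$. On the polydisc
$|p-p_0|\le\varepsilon$, $|q-\zeta|\le\varepsilon/(n+1)$, we have
$|q^m-\zeta^m|\le e^\varepsilon-1$ for $m\le n$. By continuity, any $d$
consecutive ratios occurring in $t_n$ then have a product of modulus at most
some $\sigma<1$ independent of~$n$. So $|t_n|\ll\sigma^{n/d}$ on the polydisc.
By Cauchy's estimate, the coefficient of $(q-\zeta)^l$ in $t_n$ is
$O((n+1)^l\sigma^{n/d})$, uniformly for $|p-p_0|\le\varepsilon$. Therefore $S$
converges coefficientwise, and its coefficient of $(q-\zeta)^l$ is a
holomorphic function of $p$ on~$\Omega(S)$.

The product $(1/q;1/q)_N$ is divisible by $(q-\zeta)^{\lfloor N/d\rfloor}$. By
\eqref{eq-B}, $F_2$ and $F_3$ thus have the same formal expansion in $q-\zeta$,
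with coefficients polynomial in~$p$. If $p_0^d=1$, then $(1/p;1/q)_N$ vanishes
to order at least $\lfloor N/d\rfloor$ at $(p_0,\zeta)$. So \eqref{eq-A} and
\eqref{eq-C} give $F_1=F_2$ and $G_1=G_2$ as expansions at that point. If $p_0$
is a power of $\zeta^2$, then \eqref{eq-D} gives $G_1=G_3$ in the same way.

Each $\Omega(S)$ other than $\CC\setminus\{0\}$ is the preimage of a disc
centred at $1$, not containing $0$, under a covering map $p\mapsto p^m$. Here
$m$ is $d$, $-d$ or $-d/2$. Each component of $\Omega(S)$ therefore contains
a point with $p^m=1$, and the identity theorem extends the equalities just
found from that point to its component. This gives $F_1=F_2=F_3$ on
$\Omega(F_1)$. For even $d$, it gives $G_1=G_2$ on $\Omega(G_1)$ and $G_3=G_2$
on $\Omega(G_3)$. For odd $d$, it gives $G_1=G_3$ on
$\Omega(G_1)=\Omega(G_3)$, and $G_2=G_1$ on $\Omega(G_2)$. Note here that
$\Omega(G_2)\subset\Omega(G_1)$, because $|1-w|<1/2$ implies $|1-1/w|<1$. All
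pairs are now covered, which proves Theorem~\ref{thm-roots} and
Corollary~\ref{cor}.\qed

\subsection{Products That Tend to Zero}
In this subsection, $q=e(\alpha)$ with $\alpha\in(0,1)$ irrational. Put
\[
M(N)=M_q(N)=\max\{|(z;q)_j|:\ |z|=1,\ 0\le j\le N\}.
\]
Each remainder in Proposition~\ref{pro-finite} is a product times a sum, and
the sum may be very large. The next result shows that a product tending to zero
is sometimes small enough to compensate.

\begin{proposition}\label{pro-key}
Let $|z|=1$, and suppose that $(z;q)_n\to0$ as $n\to\infty$. Then for every
$C>0$,
\[
\liminf_{N\to\infty}\ |(z;q)_N|\,\bigl(NM(N)\bigr)^C=0.
\]
\end{proposition}

Let $\alpha=[0;c_1,c_2,\dots]$ have convergents $P_k/Q_k$, with $Q_0=1$. For
$k\ge1$ and real $\theta$, define
\[
\Lambda_k=\max(c_1,\dots,c_k),\qquad
E_k=1+\frac{\log\Lambda_k}{c_{k+1}},\qquad
\delta_k(\theta)=\min_{0\le j<Q_k}\|\theta+j\alpha\|.
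\]
We use the following standard facts; see~\cite{Khinchin} for (i) and (ii), and
\cite[Chapter~VI]{Herman} for (iii), the Denjoy--Koksma inequality.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item[(i)] $c_{k+1}Q_k\le Q_{k+1}\le(c_{k+1}+1)Q_k$ and $Q_{k+2}\ge2Q_k$.
\item[(ii)] $|Q_k\alpha-P_k|<1/Q_{k+1}$, and $\|j\alpha\|>1/(2Q_k)$ for
$0<j<Q_k$.
\item[(iii)] If $g$ is a function on $\mathbb R/\mathbb Z$ of bounded variation
and mean zero, then $|\sum_{j<Q_k}g(\theta+j\alpha)|\le\operatorname{Var}g$
for all~$\theta$.
\end{enumerate}
\end{fact}

By (ii), $Q_k\delta_k(\theta)\le3/2$. By (i), a run of fewer than $Q_k$
consecutive integers splits greedily into \emph{blocks} of lengths
$Q_{k-1},\dots,Q_0$, with at most $c_{l+1}$ blocks of length~$Q_l$.

The next lemma is a two-sided form of the estimate behind
\cite[Section~2]{AJM}. The comparison with $P_k/Q_k$ in its proof is also the
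approach taken there.

\begin{lemma}\label{lem-block}
There is an absolute constant $K\ge1$ such that for all $k\ge1$ and
all~$\theta$,
\[
K^{-E_k}Q_k\delta_k(\theta)\le|(e(\theta);q)_{Q_k}|\le
K^{E_k}Q_k\delta_k(\theta).
\]
\end{lemma}
\begin{proof}
We may assume that $\delta=\delta_k(\theta)>0$. Write $T=Q_k$ and
$x_j=\theta+j\alpha$, and let
\[
f(x)=\tfrac12\log\bigl(|1-e(x)|^2+T^{-2}\bigr).
\]
The points $x_0,\dots,x_{T-1}$ are $1/(2T)$-separated modulo~$1$. So the
differences $f(x_j)-\log|1-e(x_j)|$ add up to $O(1)$, apart from the one at the
point nearest to an integer, which is $-\log(T\delta)+O(1)$. It thus suffices
to prove that $\sum_{j<T}f(x_j)=O(E_k)$.

Define $r\in(0,1)$ by $r+1/r-2=T^{-2}$. Then $-T\log r$ lies between two
positive absolute constants, and $f(x)=\log|1-re(x)|-\frac12\log r$. Hence
\[
\sum_{j<T}f(\theta+jP_k/T)=\log|1-r^Te(T\theta)|-\tfrac T2\log r=O(1).
\]
Put $g=f'$ and $w(x)=\min(T,1/\|x\|)$. The function $g$ is odd, with $|g|\ll w$
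and $|g'|\ll w^2$. Let $\eta=\alpha-P_k/T$, so that
$|\eta|\le1/(c_{k+1}T^2)$. Over a distance $1/T$, the function $w$ changes by a
bounded factor, and so Taylor's formula gives
\[
f(x_j)-f(x_j-j\eta)=j\eta\,g(x_j)+O\bigl(T^{-2}w(x_j)^2\bigr)\qquad(j<T).
\]
By separation, $\sum_{j<T}w(x_j)^2\ll T^2$. It remains to show that
$\eta\sum_{j<T}jg(x_j)=O(E_k)$. By partial summation, this follows if every run
$I$ of fewer than $T$ consecutive integers satisfies
\begin{equation}\label{eq-cot}
\Bigl|\sum_{j\in I}g(x_j)\Bigr|\ll T(1+\log\Lambda_k).
\end{equation}

Write $g=\sum_{t\ge0}g_t$, where $g_0$ is the restriction of $g$ to
$\|x\|\le1/T$, and $g_t$ for $t\ge1$ is its restriction to
$2^{t-1}/T<\|x\|\le2^t/T$. Only indices with $2^t\le T$ occur. Each $g_t$ has
mean zero, and its supremum and variation are $O(T2^{-t})$. Its support
contains $O(2^t)$ of the points $x_j$ with $j\in I$, so
$\sum_{j\in I}g_t(x_j)=O(T)$.

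For a second bound, let $l$ be the largest index with $Q_l\le T2^{-t}$. Then
$k-l\le2t$ by Fact~\ref{fact}(i). Split $I$ into at most $2t\Lambda_k$ blocks
of lengths $Q_{k-1},\dots,Q_l$ and a remainder shorter than~$Q_l$. Each block
contributes $O(T2^{-t})$ by Fact~\ref{fact}(iii). So does the remainder, since
its points are $2^t/(2T)$-separated, and only $O(1)$ of them lie in the support
of~$g_t$. Together, the two bounds show that the left-hand side
of~\eqref{eq-cot} is
\[
\ll T\sum_{t\ge0}\min\bigl(1,\Lambda_k(t+1)2^{-t}\bigr)\ll
T(1+\log\Lambda_k).\qedhere
\]
\end{proof}

In particular, a block of length $Q_l$ with $l\ge1$ contributes a factor at
most $\frac32K^{E_l}$ to $|(z;q)_j|$, and a single factor is at most~$2$.
Splitting into blocks, and using $c_{l+1}E_l=c_{l+1}+\log\Lambda_l$, we obtain
\begin{equation}\label{eq-growth}
\log\bigl(Q_kM(Q_k)\bigr)\ll k\Lambda_k.
\end{equation}
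Call $k$ a \emph{record} if $c_{k+1}\ge\Lambda_k$. At a record, $E_k\le2$. If
the partial quotients are unbounded, there are infinitely many records, and
$c_{k+1}\to\infty$ along them. If they are bounded, then so is~$E_k$.

\begin{proof}[Proof of Proposition~\ref{pro-key}]
Write $z=e(\theta)$, $A_n=|(z;q)_n|$, $A=\sup_nA_n$ and
$\delta_k=\delta_k(\theta)$. If some $A_n$ vanishes there is nothing to prove,
so assume that none does. Then $\delta_k$ is positive and nonincreasing, and
tends to zero. Let $J_k<Q_k$ be an index with $\|\theta+J_k\alpha\|=\delta_k$;
we have $J_k\to\infty$.

Call $k$ a \emph{jump} if $\delta_{k+1}<\delta_k$. There are infinitely many
jumps. At a jump,
$2\delta_k\ge\|(J_{k+1}-J_k)\alpha\|>1/(2Q_{k+1})\ge1/(4c_{k+1}Q_k)$, so
Lemma~\ref{lem-block} gives
\begin{equation}\label{eq-jump}
A_{Q_k}\ge\frac{K^{-E_k}}{8c_{k+1}}\qquad\text{for every jump }k.
\end{equation}
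As $A_n\to0$, the partial quotients must be unbounded. Moreover,
$Q_k\delta_k\le K^2A_{Q_k}\to0$ along the records.

\emph{Step 1: each record makes the product small.} Fix $\gamma\in(0,1)$. For a
record $k$, put $c=c_{k+1}$ and $L=\lfloor\gamma c\rfloor$. If
$\|x-\theta\|\le(L+1)/(cQ_k)$, then
$Q_k\delta_k(x)\le Q_k\delta_k+\gamma+1/c\le2\gamma$ once $k$ is large. Hence
$|(e(x);q)_{Q_k}|\le2K^2\gamma$. This applies to $x=\theta+mQ_k\alpha$ with
$0\le m<L$. It also applies to $x=\theta+(Q_l-mQ_k)\alpha$ with $l>k$ and
$1\le m\le L$. The first family describes the first $L$ blocks of length $Q_k$
in the product, and the second describes the last $L$ such blocks in
$A_{Q_l}$. Thus, for all large records~$k$,
\begin{equation}\label{eq-dip}
A_{LQ_k}\le(2K^2\gamma)^L,\qquad A_{Q_l}\le A\,(2K^2\gamma)^L\quad(l>k).
\end{equation}

\emph{Step 2: jumps need very large partial quotients.} Given a large $l$,
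choose $k<l$ with $c_{k+1}=\Lambda_l$. This $k$ is a record, and it tends to
infinity with~$l$. Taking $\gamma=\gamma_0=1/(4K^2)$ in~\eqref{eq-dip}, we get
$A_{Q_l}\le2A\cdot2^{-\gamma_0\Lambda_l}$. If $l$ is a jump, we compare this
with~\eqref{eq-jump} and use $E_l\le1+\log\Lambda_l$. It follows that
\[
c_{l+1}\ge\frac{2^{\gamma_0\Lambda_l}}{16AK^{1+\log\Lambda_l}}\ge\Lambda_l^8
\qquad\text{for all large jumps }l.
\]
List these jumps as $k_1<k_2<\cdots$, and put $m_r=c_{k_r+1}$. They are all
records, $m_{r+1}\ge m_r^8$, and we may assume $m_1\ge2$.

\emph{Step 3: the choice of $N$.} Suppose first that $k_r^2\le m_r$ for
infinitely many~$r$. For such $r$, let $k=k_r$, $c=m_r$ and $N=LQ_k$, with $L$
as in Step~1. By~\eqref{eq-growth}, $\log(Q_kM(Q_k))\ll c^{1/2+1/8}=o(c)$. Also
$N\le cQ_k$ and $M(N)\le(\frac32K^2)^LM(Q_k)$. So~\eqref{eq-dip} gives
\[
\log\bigl(A_N(NM(N))^C\bigr)\le
L\Bigl(\log(2K^2\gamma)+C\log\bigl(\tfrac32K^2\bigr)\Bigr)+o(c).
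\]
If $\gamma$ is fixed and small enough in terms of $C$, this tends to~$-\infty$.

Otherwise, $m_r<k_r^2$ for all large~$r$, and hence $\log k_r\gg8^r$. This
forces $k_{r+1}\ge k_r^4$ for infinitely many~$r$. For such $r$, let $k=k_r$,
$k'=k_{r+1}$ and $N=J_{k+1}+1\le Q_{k+1}$. There is no jump strictly between
$k$ and $k'$, so $\delta_{k+1}=\delta_{k'}$. Looking at the last factor of
$A_N$, we find
\[
A_N\le2\pi A\,\delta_{k'}\le3\pi A/Q_{k'}\le3\pi A\cdot2^{-(k^4-1)/2}.
\]
By~\eqref{eq-growth}, however, $\log(NM(N))\ll(k+1)m_r\ll k^3$. So again
$A_N(NM(N))^C$ tends to zero along a sequence with $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
For roots of unity, part (a) is contained in Theorem~\ref{thm-roots}. Let
$q=e(\alpha)$ with $\alpha$ irrational. We first discard the cases in which
there is nothing to compare.

\begin{lemma}\label{lem-div}
If $|p|\ne1$, then $F_1$, $G_1$ and $G_3$ diverge. If $|p|<1$, then $F_2$
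diverges. If $|p|\ge1$, then $F_3$ diverges.
\end{lemma}
\begin{proof}
For $|z|<1$, the function $\log|1-ze(x)|$ is smooth and has mean zero. By
Fact~\ref{fact}(iii), $|(z;q)_{Q_k}|$ is bounded below by a positive constant.
The $n$-th terms of $F_1$ and $G_1$ have modulus
\[
|p|^{-n}|(p;q)_n|=|(1/\bar p;q)_n|.
\]
The left-hand form shows that they do not tend to zero when $|p|<1$, and the
right-hand form shows it when $|p|>1$. The same argument with base $q^2$
applies to~$G_3$.

Next, divide the lower bound of Lemma~\ref{lem-block} by $\|\theta\|$ and let
$\theta\to0$. This gives $|(q;q)_{Q_k-1}|\ge K^{-E_k}Q_k/(2\pi)$, which is
unbounded, since $E_k$ is bounded on an infinite set of~$k$. So $F_3$ diverges
for $|p|\ge1$. For $|p|<1$ we have
$|(p;q)_{Q_k-1}|\ge\frac12|(p;q)_{Q_k}|\gg1$, and $F_2$ diverges.
\end{proof}

Consequently $F_3$ never converges together with $F_1$ or $F_2$, and any other
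pair can converge only when $|p|=1$. Assume that $|p|=1$.

If $F_1$ or $G_1$ converges, then $(p;q)_n\to0$. By~\eqref{eq-A}
and~\eqref{eq-C}, both $|F_2^{[N]}-F_1^{[N]}|$ and $|G_2^{[N]}-G_1^{[N]}|$ are
at most $|(p;q)_N|\,NM_q(N)$. By Proposition~\ref{pro-key}, this tends to zero
along a subsequence. Hence $F_1=F_2$ and $G_1=G_2$ whenever both sides
converge.

If $G_3$ converges, then $(p;q^2)_n\to0$. Separating the even and odd factors,
we see that $M_q(2N)\le M_{q^2}(N)^2$ and
$|(p;q)_{2N}|\le|(p;q^2)_N|\,M_{q^2}(N)$. So~\eqref{eq-C} and~\eqref{eq-D}
give
\[
\bigl|G_2^{[2N]}-G_1^{[2N]}\bigr|+\bigl|G_1^{[2N]}-G_3^{[N]}\bigr|
\le3\,|(p;q^2)_N|\,N\,M_{q^2}(N)^3.
\]
By Proposition~\ref{pro-key} with base $q^2$, this too tends to zero along a
subsequence. If either of $G_1$ and $G_2$ converges, its sum is therefore
$G_3$. This proves~(a).

Now let $|q|\ne1$. Unless one of its factors vanishes, $(1/p;1/q)_n$ tends to a
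nonzero limit or to infinity. So $F_1$ or $G_1$ can converge only by
terminating, and then the right-hand sides of~\eqref{eq-A} and~\eqref{eq-C}
vanish for large~$N$. In the two special cases, $F_3$ and $G_3$ telescope:
\begin{align*}
F_1=F_2&=1, & F_3&=1-(1/q;1/q)_\infty && (|q|>1,\ p=1),\\
G_1=G_2&=q, & G_3&=q-q\,(1/q;q^2)_\infty && (|q|<1,\ p=1/q).
\end{align*}
Neither infinite product vanishes, which proves~(b).\qed

\begin{example}\label{ex}
There are uncountably many $q$ on the circle, not roots of unity, for which
$F_1$, $F_2$, $G_1$, $G_2$ and $G_3$ all converge at some $p$ without
terminating. Choose powers of two with $N_1=2$ and $N_{r+1}\ge2^{10N_r}$, and
let $\alpha=\sum_r1/N_r$. Modulo~$1$, $N_r\alpha$ is congruent to a number
$\varepsilon_r$ with $0<\varepsilon_r\le2N_r/N_{r+1}$. Put $q=e(\alpha)$,
$p=e(-2\sum_r\varepsilon_r)$ and $n_r=2(N_1+\dots+N_{r-1})$. Then
$|1-pq^{n_r}|\ll N_r/N_{r+1}$.

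For $n_r<n\le n_{r+1}\le4N_r$, the $n$-th terms of $F_1$, $F_2$, $G_1$ and $G_2$
are thus $O(4^nN_r/N_{r+1})=O(N_r4^{-N_r})$. The same bound holds for $G_3$
when $n_r<2n\le n_{r+1}$, so all five series converge. Termination would mean
$pq^m=1$ for some $m\ge0$, and so $\|(n_r-m)\alpha\|\ll N_r/N_{r+1}$. This is
impossible for large $r$, because $\|j\alpha\|\ge1/N_r-\varepsilon_r$ for
$0<j<N_r$.
\end{example}

\section{A Combinatorial Proof}

We return to the formal identities~\eqref{eq-aj}, and show that $U$ and $V$
count the same objects.

An \emph{alphabet} is a set of letters weighted by signed monomials in $x$
and~$y$, with finitely many letters of each degree and a distinguished letter
$0$ of weight~$1$. Let $\cA$, $\cB$ and $\cQ$ be alphabets of total weights
$a$, $b$ and~$q$. We assume that the nonzero letters of $\cA$ and $\cQ$ have
positive degree. We write $\cA^+$ and $\cB^+$ for the sets of nonzero letters.
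Weights of tuples are products, and a tuple is \emph{zero} if all its letters
are~$0$.

An \emph{array} of order $n\ge0$ has entries $m_{ij}$ for $0\le i<j\le n+1$,
except for the corner $(0,n+1)$. The entries of row $0$ lie in $\cA$, those of
column $n+1$ in $\cB$, and the others in~$\cQ$. Rows $1,\dots,n$ and columns
$1,\dots,n$ must be nonzero. Such an array has degree at least $n$, so the total
weight $W(\cA,\cB)$ of all arrays is a formal power series.

\begin{theorem}\label{thm-comb}
We have $V(a,b;q)=W(\cA,\cB)=U(a,b;q)$. The first equality is an
inclusion--exclusion, and the second comes from a weight-preserving bijection.
\end{theorem}
\begin{proof}
The first equality uses the usual sieve for Fishburn matrices; see, for
example,~\cite{Claesson}. Allow rows $1,\dots,n$ to be zero, and mark any set
of zero rows among them, each with sign~$-1$. Toggling the mark on the first of
these zero rows cancels everything except the arrays. Suppose that $s$ unmarked
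indices precede an index $k$ in $1,\dots,n$. Then column $k$ has total weight
$aq^s-1$, and the entry $m_{k,n+1}$ contributes $b$ if $k$ is unmarked. A run
of marked indices following $s$ unmarked ones contributes
$\sum_{i\ge0}(1-aq^s)^i=1/(aq^s)$. Summing over the number $m$ of unmarked
indices, we get
\[
W(\cA,\cB)=\sum_{m\ge0}\ \prod_{s<m}b(aq^s-1)\prod_{s\le m}\frac1{aq^s}
=V(a,b;q).
\]

For the second equality, it is enough to prove bijectively that
\begin{equation}\label{eq-rec}
W(\cA,\cB)=1+q(a-1)(b-1)\,W(\cA\times\cQ,\cB\times\cQ),
\end{equation}
since iterating~\eqref{eq-rec} produces~$U$.

A \emph{board} of order $N\ge0$ has entries $m_{ij}\in\cQ$ for
$1\le i\le j\le N$, a further entry $u_j\in\cA$ in each column $j$, and a
further entry $v_i\in\cB$ in each row~$i$. Let $\cS$ be the set of boards with
no zero row or column. Let $\cT$ be the set of boards with $N\ge1$ and
$u_N=v_1=0$, in which only the first row and the last column are allowed to be
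zero.

Removing $m_{01}$ and $m_{n,n+1}$ identifies the arrays of positive order with
$\cA^+\times\cB^+\times\cS$. A board in $\cT$ amounts to a corner
$m_{1N}\in\cQ$ and an array of order $N-1$ over $\cA\times\cQ$ and
$\cB\times\cQ$: pair $u_j$ with $m_{1j}$ for $j<N$, and $v_i$ with $m_{iN}$ for
$i>1$. So we need a weight-preserving bijection $\cS\to\cT$.

Let $\cS_u$ and $\cS_v$ consist of the nonempty boards in $\cS$ with $u_N=0$
and with $v_1=0$, respectively. Let $\cT_r$ and $\cT_c$ consist of the boards in
$\cT$ with nonzero first row and with nonzero last column, respectively. Put
$\cC=\cS_u\cap\cS_v=\cT_r\cap\cT_c$. We take boards apart as follows.
\begin{itemize}
\item In a nonempty board of $\cS$, record whichever of $u_N$ and $v_1$ are
nonzero, and replace them by~$0$.
\item In a board of $\cT$ with $N\ge2$, a zero first row forces $u_1\ne0$. In
that case, record $u_1$ and delete the first row and column. Likewise, if the
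last column is zero, record $v_N\ne0$ and delete the last row and column.
\end{itemize}
Both operations are reversible. Write $\mathbf1$ for the empty board in $\cS$,
and also for the zero board of order $1$ in~$\cT$. With $+$ for disjoint union
and juxtaposition for Cartesian product, we obtain
\begin{align*}
\cS&\cong\mathbf1+\cC+\cA^+\cT_r+\cB^+\cT_c+\cA^+\cB^+\cT,\\
\cT&\cong\mathbf1+\cC+\cA^+\cS_u+\cB^+\cS_v+\cA^+\cB^+\cS,
\end{align*}
and, by restriction,
\begin{align*}
\cS_u&\cong\cC+\cB^+\cT_c, & \cS_v&\cong\cC+\cA^+\cT_r,\\
\cT_r&\cong\cC+\cB^+\cS_v, & \cT_c&\cong\cC+\cA^+\cS_u.
\end{align*}
This system is unchanged when $\cS,\cS_u,\cS_v$ are exchanged with
$\cT,\cT_r,\cT_c$. Given a board of $\cS$, take it apart repeatedly until
$\mathbf1$ or a member of $\cC$ remains. The process ends, because each step
removes a nonzero letter. Then put the recorded letters back in reverse order,
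using the exchanged rules. The result is a board of $\cT$ with the same weight,
and the same procedure starting from $\cT$ is the inverse map.
\end{proof}

Three choices of alphabets now give all of~\eqref{eq-aj}, answering
\cite[Problem~4.2]{AJ}. Here $\NN=\{0,1,2,\dots\}$.

\begin{enumerate}
\item Let $p=1/(1-y)$ and $q=1/(1-x)$. Take $\cA=\NN$ with weights $y^k$, and
$\cB=\cQ=\NN$ with weights~$x^k$. Filling the corner with a letter of $\cA$
turns the arrays into Fishburn matrices, with $y$ marking the first row; the
$1\times1$ zero matrix stands for the empty one. The bijection gives $pW=F_2$.
The sieve on rows gives $pW=F_1$, and the same sieve on columns gives $pW=F_3$.

\item Let $p=1-y$ and $q=1-x$. Take $\cA=\NN$ with weights $y^k$, $\cB=\NN^2$
with weights $y^kx^l$, and $\cQ=\NN^2$ with weights $x^{k+l}$. The total
weights are $1/p$, $1/(pq)$ and~$q^{-2}$. Read row by row, the $n$-th term of
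$U/p$ counts the row-Fishburn matrices of dimension $2n$ or $2n+1$. So these
matrices are in bijection with the arrays whose corner is filled from $\cA$,
and the sieve counts those arrays by~$G_3$. Hence $G_1=G_3$.

\item With the same $p$ and $q$, give $\cA$ one nonzero letter of weight $-y$,
give $\cQ$ one of weight $-x$, and give $\cB$ three, of weights $-1$, $-1$
and~$x$. Then $(a,b)=(p,-q)$, and $G_1=pW=G_2$.
\end{enumerate}

\section{Open Problems}

Example~\ref{ex} produces absolutely convergent series, whereas the proof of
Theorem~\ref{thm-main} allows conditional convergence. We have not described
the sets of convergence when $q$ is not a root of unity.

\begin{problem}
Characterize the pairs $(\theta,\alpha)$, with $\alpha$ irrational, for which
$F_1$ converges at $p=e(\theta)$ and $q=e(\alpha)$. Can the convergence be
conditional?
\end{problem}

Our six series have no products in their denominators. For series that do, such
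as those in~\cite{JS}, the terms can be large because of small divisors, and
Proposition~\ref{pro-key} does not control them.

\begin{problem}
Does the ${}_4\phi_3$ transformation of Jin and Schlosser hold at every point
with $|q|=1$ at which both of its sides are defined and converge?
\end{problem}

\end{document}
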